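\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\obs}[1]{\langle #1\rangle}
\newcommand{\true}{\mathsf{T}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\Cand}{\mathsf{Cand}}
\newcommand{\prune}{\mathsf{prune}}
\newcommand{\att}[1]{(#1)_{\mathtt a}}
\newcommand{\post}[1]{(#1)^{\not\wedge}_{\mathtt a}}
\newcommand{\dfn}[1]{(#1)_{\mathtt d}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sp}{\overline{S}}
\newcommand{\NN}{\mathbb{N}}

\title[Pruning Without Loss]{Pruning Without Loss:\\
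A Short Proof for Linear-Time--Branching-Time Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Process equivalence spectrum, distinguishing formulas,
bisimulation games, antichains}

\begin{document}

\begin{abstract}
The spectroscopy algorithm of Bisping, Jansen, and Nestmann compares
finite-state processes across the linear-time--branching-time spectrum by
computing distinguishing formulas of minimal price.
Its main correctness theorem says that no minimal price is missed, although
formulas are discarded throughout the computation.
We give a shorter proof of this theorem, for the same game, prices, and
algorithm.
A preorder on formulas lets us deal with pruning once, before the induction
starts.
What remains is an induction on modal depth with a single hypothesis and a
single construction of conjunctions.
\end{abstract}

\maketitle

\section{Introduction}

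When may a search for the cheapest explanation of a difference between two
processes throw a partial explanation away?
It is tempting to answer: as soon as a cheaper one is known.
But cheap parts do not always make a cheap whole.

\begin{exa}\label{exa:intro}
Let us tell $a.b$ apart from $a.d+a.(b+c)$.
After observing $a$, we must separate $b$ from both $d$ and $b+c$.
Against $b+c$, we can use $\neg\obs{c}$.
Against $d$, there are $\obs{b}$ and $\neg\obs{d}$, and the first uses less
of the logic.
The two options lead to
\[
  \obs{a}\textstyle\bigwedge\{\obs{b},\neg\obs{c}\}
  \qquad\text{and}\qquad
  \obs{a}\bigwedge\{\neg\obs{d},\neg\obs{c}\}.
\]
Now the ranking is reversed. Only the second formula describes a failure,
and so only the second shows that the processes are not failure-preordered.
\end{exa}

Bisping, Jansen, and Nestmann~\cite{BJN22} identified this effect and built
their \emph{spectroscopy algorithm} around it.
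The algorithm prices formulas in six dimensions, assembles them along the
moves of a game, and prunes expensive ones, with special protection for
observations and negations.
Their main theorem~\cite[Subsection~3.7]{BJN22} states that every
distinguishing formula without double negations or negated conjunctions is
matched by a computed formula that costs no more.
This is why one run settles a whole range of equivalences from van Glabbeek's
spectrum~\cite{vG01}.

The published proof carries three claims through a structural induction and
asks in each case whether the formula just built has been pruned.
We show that pruning can be removed from the argument beforehand, and that
one of the claims can carry the induction alone.
The other two then follow from it in a few lines each.

\subsection*{Contributions}
The theorem is that of~\cite{BJN22}. This paper adds the following:
\begin{itemize}
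\item We \emph{take pruning and the winning region out of the induction} by
  one short lemma (Subsection~\ref{sub:padding}).
\item We \emph{prove all claims of the theorem from one induction hypothesis}
  (Subsection~\ref{sub:induction}) and list what has become unnecessary
  (Subsection~\ref{sub:differences}).
\item Additionally, we \emph{prove that the algorithm stops in a fixed point}
  (Subsection~\ref{sub:worklist}), which the original proof takes as given.
\end{itemize}
Section~\ref{sec:prelim} supplies the definitions, including two points where
the text of~\cite{BJN22} needs a reading.
Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and
conclude.
No result of~\cite{BJN22} is used.

\section{Preliminaries: Formulas, Prices, and the Algorithm}\label{sec:prelim}

The objects of this section come from~\cite{BJN22}. Only the presentation
differs.

\subsection{Transition Systems and Normal Formulas}

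We fix a finite labeled transition system with states $p,q,\dots$ and
transitions $p\xrightarrow{a}p'$.
For a set $Q$ of states, let
$\suc_a(Q)=\{q'\mid q\xrightarrow{a}q'\text{ for some }q\in Q\}$.

\begin{defi}[Normal formulas]
\emph{Observations} $\omega$, \emph{literals} $\lambda$, and \emph{normal
formulas} $\varphi$ are given by
\[
  \omega ::= \obs{a}\varphi, \qquad
  \lambda ::= \omega \mid \neg\omega, \qquad
  \varphi ::= \lambda \mid \textstyle\bigwedge\Lambda,
\]
where $\Lambda$ is a finite set of literals.
The \emph{kind} of a formula is observation, negation, or conjunction,
according to its top symbol.
We abbreviate $\bigwedge\varnothing$ by $\true$ and $\obs{a}\true$ by
$\obs{a}$.
\end{defi}

These are the finite Hennessy--Milner formulas with flattened conjunctions
and without double negations or negated conjunctions, that is, exactly the
formulas of the theorem.
Formulas are normal unless we say otherwise.
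The connectives have their usual meaning, and $\obs{a}\varphi$ is true at $p$
if $\varphi$ is true at some $p'$ with $p\xrightarrow{a}p'$.
A formula \emph{distinguishes $p$ from $Q$} if it is true at $p$ and false at
every $q\in Q$.
Its \emph{depth} is the nesting depth of its modalities.

\subsection{Prices of Normal Formulas}

Prices are vectors in $\NN^6$, with pointwise order $\sqsubseteq$, pointwise
maximum $\sqcup$, and unit vectors $u_1,\dots,u_6$.
The empty maximum is $0$.

\begin{defi}[Price]
Let $\mathit{pos}(\Lambda)$ be the number of observations in $\Lambda$, and
$\mathit{deep}(\Lambda)$ the number of those of depth at least $2$. Then
\begin{align}
  \pr(\obs{a}\varphi) &= \pr(\varphi)+u_1, \tag{P1}\label{eq:P1}\\
  \pr(\neg\omega) &= \bigl(\pr(\omega)+u_2+u_5\bigr)\ \sqcup\
     \pr_1(\omega)\cdot u_6, \tag{P2}\label{eq:P2}\\
  \pr({\textstyle\bigwedge}\Lambda) &=
     \bigsqcup_{\neg\omega\in\Lambda}\pr(\neg\omega)\ \sqcup\
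     \bigsqcup_{\omega\in\Lambda}\bigl(\pr(\omega)+u_2\bigr)\ \sqcup\
     \bigl(0,0,\mathit{deep}(\Lambda),\mathit{pos}(\Lambda),0,0\bigr).
     \tag{P3}\label{eq:P3}
\end{align}
\end{defi}

The first coordinate $\pr_1$ is the depth.
The others record the nesting of conjunctions, the largest numbers of deep
observations and of all observations in one conjunction, the nesting of
negations, and the largest depth under a negation.
The two formulas of Example~\ref{exa:intro} cost $(2,1,0,1,1,1)$ and
$(2,1,0,0,1,1)$.

In~\cite[Subsection~2.4]{BJN22}, the price of $\varphi$ is written
$\mathsf{expr}(\widehat\varphi)$, where the hat wraps a negation in a
one-element conjunction.
Equations \eqref{eq:P1}--\eqref{eq:P3} are the defining equations given there
with the hats expanded.
(There, an observation is deep unless it has the form $\obs{a}$. This agrees
with our wording, as $\true$ is the only normal formula of depth~$0$.)

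\subsection{The Game}

\begin{defi}[Spectroscopy game]
The attacker owns the positions $\att{p,Q}$ and, for $|Q|\ge2$, the
positions $\post{p,Q}$.
The defender owns the positions $\dfn{p,\QQ}$, where $\QQ$ partitions a set
of states into nonempty \emph{blocks}.
For a block $B$, we write $[p,B]$ for $\att{p,B}$ if $B$ is a singleton and
for $\post{p,B}$ otherwise. The moves are:
\begin{itemize}
\item \emph{observation moves}, labeled $a$, from $\att{p,Q}$ and from
  $\post{p,Q}$ to $\att{p',\suc_a(Q)}$, if $p\xrightarrow{a}p'$;
\item \emph{negation moves} from $\att{p,\{q\}}$ to $\att{q,\{p\}}$;
\item \emph{challenges} from $\att{p,Q}$ to $\dfn{p,\QQ}$, if $\QQ\ne\{Q\}$
  is a partition of $Q$;
\item \emph{answers} from $\dfn{p,\QQ}$ to $[p,B]$, if $B\in\QQ$.
\end{itemize}
The attacker wins a play if the defender gets stuck.
\end{defi}

The empty partition of $Q=\varnothing$ is a legal challenge.
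Let $W$ be the set of positions from which the attacker can force a win.
An attacker position is in $W$ if and only if some successor is, and a
defender position if and only if all successors are.
Fix a start position $g_0=\att{p_0,Q_0}$, and let $D\subseteq W$ be the set of
positions reachable from $g_0$ within $W$.
(It is empty if $g_0\notin W$.)
Thus, a move from $D$ into $W$ ends in $D$.

\subsection{Tables of Cheapest Formulas}\label{sub:tables}

A \emph{table} $S$ assigns to each position $g$ a set $S(g)$ of formulas, its
\emph{entries}.

\begin{defi}[Candidates]\label{def:cand}
The set $\Cand_S(g)$ of \emph{candidates} at $g$ consists of
\begin{itemize}
\item $\obs{a}\chi$, if an observation move labeled $a$ leads from $g$ to
  $g'$ and $\chi\in S(g')$;
\item $\neg\omega$, if a negation move leads from $g$ to $g'$ and
  $\omega\in S(g')$ is an observation;
\item $\chi$, if a challenge leads from $g$ to $g'$ and $\chi\in S(g')$;
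\item $\bigwedge\{\lambda_B\mid B\in\QQ\}$, if $g=\dfn{p,\QQ}$ and each
  $\lambda_B\in S([p,B])$ is a literal.
\end{itemize}
\end{defi}

No challenge starts at a position $[p,B]$, so the algorithm stores only
literals there.
The side conditions on $\omega$ and $\lambda_B$ therefore exclude nothing but
double negations.

The pruning rule removes a formula in favor of a strictly cheaper one, except
that observations yield only to observations and negations only to negations.
We express this through a preorder.

\begin{defi}[Replacement and pruning]
We say that $\psi$ \emph{can replace} $\varphi$, written
$\psi\preccurlyeq\varphi$, if $\pr(\psi)\sqsubseteq\pr(\varphi)$ and, in case
$\varphi$ is a literal, $\psi$ has the same kind as $\varphi$.
This relation is reflexive and transitive. Let
\[
  \prune(\Phi)=\{\varphi\in\Phi\mid
    \text{no $\psi\in\Phi$ has $\psi\preccurlyeq\varphi$ and
    $\pr(\psi)\ne\pr(\varphi)$}\}.
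\]
A table $S$ is a \emph{fixed point} if it is empty outside $D$ and
\begin{equation}
  S(g)=\prune(\Cand_S(g))\qquad\text{for all } g\in D.
  \tag{Fix}\label{eq:fix}
\end{equation}
\end{defi}

Algorithm~2 of~\cite{BJN22} solves \eqref{eq:fix} with a work list and calls
its table $\mathsf{strats}$.
If $g_0\in W$, the list initially holds $g_0$, and the table is undefined
everywhere.
Each round takes the first position $g$ off the list and sets $S(g)$ to
$\varnothing$ if it was undefined.
If $g$ has undefined successors in $D$, they are put at the front of the
list.
Otherwise $g$ is \emph{evaluated}: $S(g)$ becomes $\prune(\Cand_S(g))$, and
if this differs from the value before the round, the unlisted predecessors of
$g$ in $D$ are appended.
The algorithm stops when the list is empty.
We take the list to hold each position at most once, so that putting a listed
position at the front moves it there. The pseudo-code leaves this point open.

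\begin{rem}[Double negations]
The pruning rule of~\cite{BJN22} drops double negations and dominated
formulas in one step.
We drop double negations first, so that they cannot dominate anything.
The theorem needs this reading.
At $\att{b.b,\{b\}}$, the cheapest distinguishing normal negation is
$\neg\obs{b}\neg\obs{b}$, with price $(2,2,0,0,2,2)$.
But $\neg\neg\obs{b}\obs{b}$ arises there too, for $(2,1,0,0,2,2)$, and would
eliminate all negations while being dropped itself.
Figure~6 of~\cite{BJN22} keeps $\neg\obs{b}\neg\obs{b}$ at this position,
which confirms the reading.
\end{rem}

\section{A Short Proof That Pruning Loses Nothing}\label{sec:proof}

This section contains the main theorem and its proof.

\subsection{The Theorem}

\begin{thm}[Bisping, Jansen, and Nestmann]\label{thm:main}
Let $S$ be a fixed point, such as the final table of the algorithm, and let
the normal formula $\varphi$ distinguish $p$ from $Q$.
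Then $\att{p,Q}\in W$, and the following holds for those of the named
positions that lie in $D$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:any} $S(\att{p,Q})$ contains a formula of price at most
  $\pr(\varphi)$.
\item\label{c:obs} If $\varphi$ is an observation, then $S(\att{p,Q})$ and
  $S(\post{p,Q})$ each contain an observation of price at most
  $\pr(\varphi)$.
\item\label{c:neg} If $\varphi$ is a negation and $Q$ is a singleton, then
  $S(\att{p,Q})$ contains a negation of price at most $\pr(\varphi)$.
\end{enumerate}
\end{thm}

These are the three claims of~\cite{BJN22}, regrouped by kind.
The part of~\ref{c:obs} about $\att{p,Q}$ is stated there for singletons
only.
Positions outside $D$ are left out because the algorithm stores nothing for
them.

\subsection{Taking Pruning out of the Picture}\label{sub:padding}

The algorithm loses formulas in two ways: it prunes, and it looks only
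at~$D$.
We dispose of both together by padding the fixed point $S$:
\[
  \Sp(g)=
  \begin{cases}
    S(g) & \text{if } g\in D,\\
    \text{all normal formulas} & \text{if } g\in W\setminus D,\\
    \varnothing & \text{if } g\notin W.
  \end{cases}
\]

\begin{lem}\label{lem:padding}
At every position $g$, each $\varphi\in\Cand_{\Sp}(g)$ can be replaced by an
entry of $\Sp(g)$.
\end{lem}

\begin{proof}
The successors from which $\varphi$ is built have entries, so they lie in
$W$. Hence $g\in W$.
If $g\notin D$, then $\varphi\in\Sp(g)$.
If $g\in D$, these successors lie in $D$, so $\varphi\in\Cand_S(g)$.
Among the $\psi\in\Cand_S(g)$ with $\psi\preccurlyeq\varphi$, take one of
minimal price.
As $\preccurlyeq$ is transitive, it survives pruning.
\end{proof}

\subsection{One Induction on Depth}\label{sub:induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Sp$ equals $S$ on $D$ and is empty outside $W$, it suffices to prove
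the claims for $\Sp$ at all positions.
By Lemma~\ref{lem:padding}, we only have to find candidates rather than
entries.
Assume \ref{c:any} for all formulas of depth below $n$ and all $p,Q$.
We derive \ref{c:obs}, \ref{c:neg}, and \ref{c:any}, in this order, for
formulas of depth at most $n$.

\smallskip\noindent
\ref{c:obs} Let $\varphi=\obs{a}\chi$.
Then $\chi$ distinguishes some $a$-successor $p'$ of $p$ from $\suc_a(Q)$.
By hypothesis, $\Sp(\att{p',\suc_a(Q)})$ contains some $\chi'$ with
$\pr(\chi')\sqsubseteq\pr(\chi)$.
So $\obs{a}\chi'$ is a candidate at both positions, and
$\obs{a}\chi'\preccurlyeq\varphi$ by~\eqref{eq:P1}.

\smallskip\noindent
\ref{c:neg} Let $\varphi=\neg\omega$ and $Q=\{q\}$.
Then $\omega$ distinguishes $q$ from $\{p\}$.
By~\ref{c:obs}, $\Sp(\att{q,\{p\}})$ contains some
$\omega'\preccurlyeq\omega$.
So $\neg\omega'$ is a candidate at $\att{p,\{q\}}$, and
$\neg\omega'\preccurlyeq\varphi$ by~\eqref{eq:P2}.

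\smallskip\noindent
\ref{c:any} Observations are covered by~\ref{c:obs}, and $\neg\omega$ has
the same meaning and price as $\bigwedge\{\neg\omega\}$.
So let $\varphi=\bigwedge\Lambda$.
For each $q\in Q$, choose a literal of $\Lambda$ that is false at $q$.
Let $\QQ$ be the partition in which two different states share a block
exactly if they chose the same \emph{observation}.
The literal $\lambda_B$ chosen in block $B$ distinguishes $p$ from $B$, and
$B$ is a singleton if $\lambda_B$ is a negation.
Hence \ref{c:obs} or \ref{c:neg} applies to every block.

If $\QQ=\{Q\}$, we are done, as $\pr(\lambda_Q)\sqsubseteq\pr(\varphi)$.
Otherwise, take $\lambda'_B\preccurlyeq\lambda_B$ from each $\Sp([p,B])$.
Then $\varphi'=\bigwedge\{\lambda'_B\mid B\in\QQ\}$ is a candidate at
$\dfn{p,\QQ}$, and the entry that replaces it is a candidate at $\att{p,Q}$.
Finally, $\pr(\varphi')\sqsubseteq\pr(\varphi)$ by~\eqref{eq:P3}:
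each $\lambda'_B$ contributes no more than $\lambda_B$ does, and neither
$\mathit{pos}$ nor $\mathit{deep}$ grows, because the observations
$\lambda'_B$ replace pairwise different observations of $\Lambda$ that are at
least as deep.
\end{proof}

\subsection{Differences to the Original Proof}\label{sub:differences}

Letting the formula dictate the attacker's moves, and the partition $\QQ$ in
particular, is taken from~\cite{BJN22}.
The following parts of the original argument have disappeared.
\begin{itemize}
\item \emph{The simultaneous induction.}
  The original hypothesis consists of all three claims.
  Ours is \ref{c:any} alone and is invoked once.
  Each claim then needs just one type of attacker move.
\item \emph{The cases about pruning.}
  The original splits four times on whether a formula has been kept.
  Our induction never mentions pruning.
\item \emph{The second conjunction.}
  To treat a negation against several states, the original builds a second
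  conjunction, with its own challenge and price estimate.
  Induction on depth lets us pass from $\neg\omega$ to the syntactically
  larger $\bigwedge\{\neg\omega\}$, so one construction serves for both.
\item \emph{The base case.}
  The case $Q=\varnothing$ is now the empty partition, with $\varphi'=\true$.
\end{itemize}
Lemma~\ref{lem:padding} also settles a point that the original leaves
implicit: the moves in the proof stay within the winning region, so the
algorithm really considers them.

\section{From Fixed Points to Spectroscopy}\label{sec:around}

Like the original proof, Section~\ref{sec:proof} starts from a fixed point.
For completeness, we now check that the algorithm delivers one and explain
how its output is read.

\subsection{Soundness}

\begin{lem}\label{lem:sound}
Throughout the run, every entry and every candidate at $\att{p,Q}$, at
$\post{p,Q}$, or at $\dfn{p,\QQ}$ with $\bigcup\QQ=Q$ distinguishes $p$
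from~$Q$.
\end{lem}

\begin{proof}
There are no entries at the start, and the rules of
Definition~\ref{def:cand} preserve the property.
If $\chi$ distinguishes an $a$-successor of $p$ from $\suc_a(Q)$, then
$\obs{a}\chi$ distinguishes $p$ from $Q$.
Negation swaps the two states.
A challenge keeps $p$ and $Q$.
A conjunction of formulas that distinguish $p$ from the blocks distinguishes
$p$ from their union.
\end{proof}

\subsection{The Work List}\label{sub:worklist}

We use Dickson's lemma~\cite{Dic13}: every antichain in $\NN^6$ is finite.

\begin{prop}\label{prop:worklist}
The algorithm stops, and its final table is a fixed point.
\end{prop}

\begin{proof}
\emph{Fixed point.}
After the first round, the undefined successors in $D$ of defined positions
always form the front of the list.
So the first $|D|$ rounds take each position once, each but $g_0$ after one of
its predecessors.
In these rounds, only the dead ends $\dfn{p,\varnothing}$ receive entries,
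because the sole predecessor $\att{p,\varnothing}$ of such a position has
already had its turn.
That predecessor is listed again.
Thus, after $|D|$ rounds, every position that violates \eqref{eq:fix} is
listed.
All later rounds are evaluations and preserve this.
An empty list therefore means a fixed point.

\emph{Termination.}
Suppose that the run is infinite.
After round $|D|$ the list is a queue, so every listed position is eventually
evaluated.
Sort formulas at positions into \emph{layers}, first by depth and then in the
order: observations, negations, conjunctions at defender positions,
conjunctions at attacker positions.
A candidate is built from entries of earlier layers, and it is pruned only by
candidates of its own or earlier layers.
By induction, each layer eventually becomes constant and satisfies its part
of~\eqref{eq:fix}.
The limit $S_\infty$ is thus a fixed point.
The prices of its entries of one kind at one position form an antichain, so
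all its entries have depth at most some~$N$.

Wait until the layers of depth at most $N$ are constant.
Let $\varphi$ be a candidate of greater depth at an attacker position $g$.
By Lemma~\ref{lem:sound} and Theorem~\ref{thm:main}, some
$\psi\in S_\infty(g)$ can replace $\varphi$.
This $\psi$ is a current candidate of smaller depth, so $\varphi$ is pruned.
Hence each attacker position changes at most once more, and after that, so
does each defender position.
Then the list runs empty, a contradiction.
\end{proof}

\subsection{Reading off the Spectrum}

\begin{cor}\label{cor:budget}
Let $S$ be the final table, let $\att{p,Q}$ be $g_0$ or a position of $D$, and
let $e\in(\NN\cup\{\infty\})^6$.
Then $S(\att{p,Q})$ contains a formula of price at most $e$ if and only if
some normal formula of price at most $e$ distinguishes $p$ from $Q$.
In that case, it contains one that is price-minimal among all such formulas.
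\end{cor}

\begin{proof}
Entries are distinguishing by Lemma~\ref{lem:sound}.
Conversely, apply Theorem~\ref{thm:main}\ref{c:any} to a price-minimal
distinguishing formula within $e$.
The entry obtained is distinguishing too, so it has the same price.
\end{proof}

\begin{table}[t]
\centering\small
\caption{Observation languages and their price bounds.}\label{tab:spectrum}
\begin{tabular}{@{}lll@{}}
\toprule
Notion & Normal formulas & Bounds\\
\midrule
traces & $\obs{a_1}\cdots\obs{a_k}\true$ & $\pr_2=0$\\
\quad enabledness & with $k\le1$ & and $\pr_1\le1$\\
\addlinespace
possible futures & $\obs{a_1}\cdots\obs{a_k}\bigwedge\Lambda$, (negated)
  traces in $\Lambda$ & $\pr_2\le1$\\
\quad impossible futures & with negated traces only & and $\pr_4=0$\\
\quad readiness & with $\obs{a}$ and $\neg\obs{a}$ only
  & and $\pr_3=0$, $\pr_6\le1$\\
\quad failures & with $\neg\obs{a}$ only & and $\pr_4=0$, $\pr_6\le1$\\
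\addlinespace
ready simulation & all negations of the form $\neg\obs{a}$ & $\pr_6\le1$\\
\quad ready traces & with $\mathit{deep}\le1$ in each conjunction
  & and $\pr_3\le1$\\
\quad failure traces & with $\mathit{pos}\le1$ in each conjunction
  & and $\pr_4\le1$\\
\addlinespace
$(k{+}1)$-nested simulation & at most $k$ nested negations & $\pr_5\le k$\\
bisimulation & all & none\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:spectrum} lists the normal formulas of the languages
considered in~\cite{BJN22}.
As there, $\bigwedge\{\lambda\}$ counts as a spelling of $\lambda$, and we use
the cheaper spelling.
Each row follows from \eqref{eq:P1}--\eqref{eq:P3}:
$\pr_2$ counts nested nonempty conjunctions, where a free-standing negation
counts as one;
$\pr_6\le1$ says that only formulas $\obs{a}$ are negated;
and $\pr_3,\pr_4,\pr_5$ are the remaining quantities named in the table.

The non-normal members of these languages distinguish nothing further.
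In (im)possible futures, they have a conjunct $\neg\true$ and are false
everywhere.
For nested simulation and bisimulation, a formula with at most $k$ nested
negations is equivalent to a disjunction of normal ones with the same bound:
distribute modalities and conjunctions over disjunctions, apply De Morgan's
laws, and cancel double negations.
If the formula distinguishes $p$ from $Q$, so does a disjunct that is true
at~$p$.

Corollary~\ref{cor:budget} thus tells, for all these languages at once,
whether they distinguish $p$ from $Q$, and provides a cheapest normal witness
whenever they do.

\section{Related Work and Alternatives}\label{sec:related}

\subsection*{The Original Proof and Its Successors}
The closest work is~\cite{BJN22}, which corrects and extends~\cite{BN21} and
contains the only earlier proof of Theorem~\ref{thm:main} that we know of.
Bisping~\cite{Bis23} later recast spectroscopy as an energy game, with a
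correctness proof by induction on formulas and on winning plays.
His prices record the depths of positive conjuncts instead of their numbers,
and his algorithm computes budgets instead of formulas, so his theorem does
not contain the present one.
His grammar admits negations only as conjuncts.
Our reduction of negations to conjunctions uses the same idea, which is also
behind the hat in the prices of~\cite{BJN22}.
Bisping and Jansen~\cite{BJ24} extend the energy game to silent steps, and
Lemke and Bisping~\cite{LB25} verify a generic fixed point algorithm for such
games.

\subsection*{Pruning and Upward Closure}
It is a standard principle that keeping only minimal elements is harmless
when all operations are monotone.
It underlies the antichain algorithms of De Wulf et al.~\cite{DDHR06}, and
Ganty, Ranzato, and Valero~\cite{GRV21} explain it through quasiorders.
Lemma~\ref{lem:padding} follows this principle.
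Example~\ref{exa:intro} shows that the price order is the wrong order for it,
and $\preccurlyeq$ is the one that the pruning rule of~\cite{BJN22}
implicitly uses.

\subsection*{Distinguishing Formulas in General}
Stratifying distinctions by modal depth goes back to Hennessy and
Milner~\cite{HM85}.
Martens and Groote~\cite{MG23} use it to minimize depth, and then negation
depth, in polynomial time.
K\"onig and Messing~\cite{KM26} translate between witnesses and strategies in
fixpoint games on lattices.
Neither of these two papers treats the pruning rule studied here.

\section{Conclusion}\label{sec:conclusion}

The correctness of the spectroscopy algorithm rests on two facts.
Every candidate can be replaced by an entry, and every distinguishing formula
can be matched by working upward through the depths: first observations, then
negations, then conjunctions.
Once the first fact is stated separately, the second takes three short steps.

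The induction uses little about prices beyond the monotonicity of
\eqref{eq:P1}--\eqref{eq:P3} under replacement.
This suggests a way to design pruning rules for other price measures: find a
preorder that the formula constructors respect, and prune only along it.

\end{document}
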